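\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Push}{P}
\newcommand{\WMS}{\mathrm{WMS}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Infinite catastrophes in finite time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clavier pushed a small open subset of the Wollmilchsau locus along a real vector field, showed that the result meets the boundary of the stratum in infinitely many components, and determined the topology of its closure. We give a short proof of this theorem. The pushed surfaces contain a slit torus, and changing the basis of its lattice gives, in one formula, polygons on which all the limits can be read.
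\end{abstract}

\section{Introduction}

Orbit closures of $\SL(2,\RR)$ on strata of translation surfaces are affine submanifolds \cite{EMM}. The horocycle flow is less rigid. Following an idea of Smillie and Weiss, one obtains horocycle-invariant sets by pushing an $\SL(2,\RR)$-invariant locus along a real vector field. See \cite{BSW} for the case of real rel, and \cite{CSW} for the related tremor deformations.

In his thesis \cite{Cl}, Clavier studied such a push for the Eierlegende Wollmilchsau \cite{HS}. He found that collapses of saddle connections can accumulate on the collapse of a cylinder, and he called this ``infinite catastrophes in finite time''. His Theorem~1 describes the closure of the push near such an accumulation point. Its proof, the only one we know of, computes the limits by repeatedly cutting along vertical slits and regluing, with different dissections on the two sides of the accumulation point. The computation is done for one direction of approach, and the other directions are left to similar arguments.

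The proof given here needs no such dissections. A pushed surface is a genus two surface joined to a thin torus along a slit. The torus depends only on its lattice, so we may draw it using whichever basis suits the limit we want. The resulting polygons converge side by side, for every direction of approach. The catastrophes are the parameters where a side vanishes, which happens when $A/|2A-1|$ is an integer or equals $\frac13$.

The tools are classical. Sums along slits are used systematically in \cite{Mc}, and our changes of basis are of the kind produced by Rauzy--Veech induction on three intervals \cite{Ra,Ve}. The short cylinder near the accumulation point, and the symmetry between the pushes along $v_0$ and $-v_0$, both appear in \cite{Cl}. We use no result of \cite{Cl} without proving it.

Section~\ref{sec:background} recalls the background. Section~\ref{sec:push} states the theorem (Theorem~\ref{thm:main}), corrects a misprint in its original statement (Remark~\ref{rem:misprint}), and proves it.

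\section{Background}\label{sec:background}

\subsection{Strata and pushes}

We identify $\RR^2$ with $\CC$ and write $x\wedge y=\operatorname{Im}(\bar xy)$. A translation surface $M$ comes with a finite set $\Sigma$ of singular points, some of which may have order $0$. Its periods form a class in $H^1(M,\Sigma;\CC)$, and they are local coordinates on the stratum of marked surfaces. For $v\in H^1(M,\Sigma;\RR)$, the \emph{push} $\Push(M,v)$ is the endpoint of the path that starts at $M$ and adds $tv$ to the periods, $0\le t\le1$, provided that this path exists in the stratum.

We work in $\HH=\HH(1,1,1,1)$. All our surfaces have area $8$, so we do not rescale them. The equivalences that we construct respect the labels of the zeros that have not collided, and we never use labels to tell surfaces apart. The proof is therefore the same for the labeled and the unlabeled stratum.

\subsection{The Mirzakhani--Wright partial compactification}

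We use two facts about the partial compactification $\overline\HH$ \cite[Definition~2.2 and Remark~2.3]{MW}; see also \cite[Section~2]{CW}. First, it is Hausdorff. Second, $(X_j,\omega_j)$ converges to $(X,\omega)$ if there are neighborhoods $V_j$ decreasing to the singular set $\Sigma$ of $X$, and smooth embeddings $g_j\colon X\setminus V_j\to X_j$, such that
\begin{enumerate}
\item[(i)] $g_j^*\omega_j\to\omega$ uniformly on compact subsets of $X\setminus\Sigma$;
\item[(ii)] the injectivity radius tends to $0$ uniformly outside the image of $g_j$.
\end{enumerate}
Here the injectivity radius at a point is the supremum of the radii of embedded flat discs centered there that contain no singular point.

As in \cite{Cl}, \emph{a saddle connection degenerates} along a sequence if the $X_j$ contain saddle connections with lengths tending to $0$. \emph{A cylinder degenerates} if they contain cylinders on which the injectivity radius tends to $0$ uniformly.

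The next lemma is the standard fact that limits can be read on polygons. We include a proof for completeness.

\begin{lem}\label{lem:polygons}
Let $X$ be a connected surface glued from two simple polygons. Let $X_j$ be glued from two simple polygons and possibly a cylinder whose circumference tends to $0$. In both cases the vertices are the singular points. Suppose that the polygons of $X_j$ converge side by side to those of $X$, except that some sides may shrink to points, and that the other sides are glued as in $X$. Then $X_j\to X$. If $X_j$ and $X$ have the same genus, then no cylinder degenerates.
\end{lem}

\begin{proof}
For small $\delta$, let $K$ be the complement in $X$ of the open $\delta$-discs around the singular points. Cover $K$ by finitely many small flat discs, each meeting at most one side and staying away from the vertices. For large $j$, the coordinates of the polygons embed each disc isometrically in $X_j$, and on overlaps these embeddings differ by translations that tend to $0$. Average them with a fixed partition of unity. This gives maps $g_j$, defined near $K$, which are $C^1$-close to each of the embeddings, so $g_j^*\omega_j\to\omega$ on $K$. Two points with the same image are at distance $o(1)$, hence in a common disc, so $g_j$ is an embedding for large $j$. A point outside $g_j(K)$ is within $O(\delta)$ of a singular point or lies in the thin cylinder. Letting $\delta\to0$ slowly gives (i) and (ii).

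For the last claim, fix $\delta$. If the genera agree, then $X_j\setminus g_j(K)$ is a union of topological discs. A closed geodesic has nonzero period, so it meets $g_j(K)$, where the injectivity radius is bounded below independently of $j$.
\end{proof}

\section{Pushing the Wollmilchsau locus}\label{sec:push}

\subsection{Preliminaries}

Given $\zeta_1,\dots,\zeta_4,\alpha\in\CC$, put $w=\frac14\sum\zeta_i$ and consider the following polygon $\Pi$ (Figure~\ref{fig:polygon}). Its bottom runs from $0$ to $4w$ along sides $\zeta_1,\dots,\zeta_4$, where sides equal to $0$ are omitted. Its top runs from $\alpha$ to $\alpha+4w$ along four sides $e,f,g,h$ equal to $w$. Its two lateral sides are equal to $\alpha$. When $\Pi$ is simple and $w\wedge\alpha>0$, we build a surface
\[
X(\zeta_1,\zeta_2,\zeta_3,\zeta_4;\alpha)
\]
from $\Pi$ and its half-turn $-\Pi$. In each polygon we glue the two lateral sides together. We glue each bottom side of $\Pi$ to its own copy in $-\Pi$, and we glue $e,f,g,h$ to the copies of $g,h,e,f$.

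The top vertices of $\Pi$ alternate between two simple zeros. With four bottom sides, the bottom vertices alternate between two more simple zeros, and the surface is in $\HH$. With three bottom sides it is in $\HH(2,1,1)$, and with two it is in $\HH(1,1,0,0)$. If all $\zeta_i$ are real and nonnegative, then
\begin{equation}\label{eq:moves}
X(\zeta_1,\zeta_2,\zeta_3,\zeta_4;\alpha)=X(\zeta_1,\zeta_2,\zeta_3,\zeta_4;\alpha+2w)=X(\zeta_3,\zeta_4,\zeta_1,\zeta_2;\alpha-\zeta_1-\zeta_2),
\end{equation}
because the three polygons close up to the same cylinder, with the names of the sides shifted by two places.

The Wollmilchsau is $M_\WMS=X(1,1,1,1;i)$, and $\MM_\WMS$ is its $\SL(2,\RR)$-orbit, which is closed. Call $a,b,c,d$ the bottom sides of $\Pi$, and $\alpha,\beta$ the lateral sides of $\Pi$ and $-\Pi$, oriented upwards. The class $v_0$ is given by
\[
v_0(a)=1,\qquad v_0(c)=-1,\qquad v_0(\alpha)=v_0(\beta)=\tfrac12,
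\]
and it vanishes on the other sides. For $A>0$ set
\[
w=A+iC,\qquad z=\frac iA+\frac BA\,w,\qquad
M_{A,B,C}=\begin{pmatrix}A&B\\ C&\frac{1+BC}A\end{pmatrix}M_\WMS=X(w,w,w,w;z).
\]
Note that $w\wedge z=1$. We write $N_{A,B,C}=\Push(M_{A,B,C},v_0)$ when this push exists.

Rotating both horizontal cylinders of $M_\WMS$ by two squares is a translation automorphism fixing every zero. It exchanges $a,b,e,f$ with $c,d,g,h$, and it sends $\alpha$ to $\alpha+e+f-a-b$ and $\beta$ to $\beta+c+d-e-f$. It thus sends $v_0$ to $-v_0$, and so
\begin{equation}\label{eq:sign}
\Push(M_{A,B,C},v_0)=\Push(M_{A,B,C},-v_0).
\end{equation}

\subsection{The closure of the push}

Let $R=[\frac15,1]\times[0,\frac13]$ and
\[
E=[\tfrac15,\tfrac13]\cup\{\tfrac12,1\},\qquad
U=\Bigl(\{\tfrac15,\tfrac12\}\cup\bigl\{\tfrac k{2k\pm1}\,;\ k\ge1\bigr\}\Bigr)\times\{0\}\subset R.
\]
Let $\widetilde R$ be two copies of $R$ glued along $E\times\{0\}$, and let $\widetilde U\subset\widetilde R$ be the union of the two copies of $U$.

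\begin{thm}[{Clavier \cite[Theorem~1]{Cl}}]\label{thm:main}
The set
\[
W=\bigl\{M_{A,B,C}\,;\ \tfrac15<A<1,\ |B|<\tfrac{A^2}3,\ |C|<\tfrac13\bigr\}
\]
is open, precompact and contractible in $\MM_\WMS$. Let $\overline\Push$ be the closure of $\Push(W,v_0)$ in $\overline\HH$, and let $\Push^{\mathrm{bound}}=\overline\Push\setminus\HH$. There is a homeomorphism of pairs
\[
(\overline\Push,\Push^{\mathrm{bound}})\cong(\widetilde R\times[-1,1],\ \widetilde U\times[-1,1]).
\]
In particular $\Push^{\mathrm{bound}}$ has infinitely many connected components. Along a sequence in $\Push(W,v_0)$ with limit over $(\frac12,0)$, a cylinder degenerates. If the limit is over any other point of $\widetilde U$, a saddle connection degenerates and no cylinder does.
\end{thm}

\begin{rem}\label{rem:misprint}
The text of \cite{Cl} defines $U$ with $k>1$, which leaves out $A=1$ and $A=\frac13$. This is a misprint. Both points are drawn as part of $U$ in the accompanying figure, and we will see that a saddle connection does collapse at each of them.
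\end{rem}

The proof has three steps. Lemma~\ref{lem:basis} finds the polygons, Lemma~\ref{lem:cont} passes to the limit, and Lemma~\ref{lem:inj} decides which of the surfaces coincide.

For $\eps=\pm1$ let
\[
D^\eps=\bigl\{(A,B,C)\,;\ \tfrac15\le A\le1,\ |B|\le\tfrac{A^2}3,\ 0\le\eps C\le\tfrac13\bigr\}.
\]
Given a point of $D^\eps$, a sign $\kappa=\pm1$ and an integer $n\ge1$, put $u=\kappa(2w-1)$ and
\begin{equation}\label{eq:main}
X_{\kappa,n}=X\bigl(\zeta_1,\zeta_2,\zeta_3,w;\ z+\tfrac\eps2\bigr),\qquad
(\zeta_1,\zeta_2,\zeta_3)=
\begin{cases}
(3w-u,\ w-(n-1)u,\ nu-w)&\text{if }\kappa=\eps,\\
(nu-w,\ w-(n-1)u,\ 3w-u)&\text{if }\kappa=-\eps.
\end{cases}
\end{equation}
Let $Q$ be the quadrilateral with vertices $0$, $\zeta_1$, $\zeta_1+\zeta_2$ and $3w$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=.62]
\fill[yellow!20] (0,0)--(4,0)--(4.5,2)--(.5,2)--cycle;
\fill[orange!30] (0,0)--(3,-1)--(4,-3)--(3,0)--cycle;
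\draw (0,0)--(3,-1)--(4,-3)--(3,0)--(4,0)--(4.5,2)--(.5,2)--cycle;
\draw[dashed] (0,0)--(3,0);
\draw[dotted] (3,0)--(3,-1);
\foreach \p in {(0,0),(3,-1),(4,-3),(3,0),(4,0),(.5,2),(1.5,2),(2.5,2),(3.5,2),(4.5,2)}
  \node[circle,fill,inner sep=1.1pt] at \p {};
\node[above] at (1,2) {$e$}; \node[above] at (2,2) {$f$};
\node[above] at (3,2) {$g$}; \node[above] at (4,2) {$h$};
\node[left] at (.22,1) {$\alpha$}; \node[right] at (4.28,1) {$\alpha$};
\node[left] at (0,0) {$0$};
\node[above] at (1.5,0) {$3w$}; \node[above] at (3.5,0) {$w$};
\node at (2.5,-.42) {$Q$};
\node[below] at (1.3,-.55) {$3w-u$};
\node[left] at (3.45,-2.2) {$w-(n-1)u$};
\node[right] at (3.52,-1.3) {$nu-w$};
\end{tikzpicture}
\caption{The polygon $\Pi$ of $X_{\kappa,n}$ for $\kappa=\eps$ and $n=3$, drawn in the basis $(w,u)$.}
\label{fig:polygon}
\end{figure}

\begin{lem}\label{lem:basis}
If $C\ne0$, then $N_{A,B,C}$ exists and equals $X_{\kappa,n}$ for all $\kappa$ and $n$. The two copies of $Q$ form the torus $\CC/\Lambda$ slit along $[0,3w]$, where $\Lambda=4w\ZZ+(2w-1)\ZZ$.
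\end{lem}

\begin{proof}
For $0\le t\le1$ consider $X(w+t\eps,w,w-t\eps,w;z+t\eps/2)$. We have $w\wedge(z+t\eps/2)=1-t|C|/2>0$ and $w\wedge t\eps=-t|C|$. So its polygon is a parallelogram above the line $\RR w$ together with, for $t>0$, a trapezoid below that line, and it is simple. This path is the push along $\eps v_0$. By \eqref{eq:sign}, $N_{A,B,C}=X_{1,1}$.

Now take any $\kappa$ and $n$, and note that $w\wedge u=\kappa C$. If $\kappa=\eps$, the basis $(w,u)$ is positively oriented, and in it $Q$ has vertices $(0,0)$, $(3,-1)$, $(4,-n)$, $(3,0)$. So $Q$ is the union of two triangles on opposite sides of the segment from $(3,-1)$ to $(3,0)$. It is simple, and apart from its side $[0,3w]$ it lies strictly below $\RR w$. If $\kappa=-\eps$, then $Q$ is the image of this quadrilateral under $x\mapsto3w-x$. The basis is now negatively oriented, so the same conclusion holds. Thus $\Pi$ is the union of $Q$ and a parallelogram that does not depend on $\kappa$ or $n$.

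The union of $Q$ and $3w-Q$ is a hexagon with diagonal $[0,3w]$, and the gluings of $\zeta_1,\zeta_2,\zeta_3$ identify its opposite sides. This gives a flat torus, whose lattice is generated by $\zeta_1+\zeta_2$ and $\zeta_2+\zeta_3$. These vectors are $4w-nu$ and $u$, so the lattice is $\Lambda$. Hence $X_{\kappa,n}$ consists of the two parallelograms and of $\CC/\Lambda$ slit along $[0,3w]$, and neither these pieces nor their gluings depend on $\kappa$ or $n$.
\end{proof}

For $A\neq\frac12$, call $(\kappa,n)$ \emph{adapted} to $A$ if $\kappa$ is the sign of $2A-1$ and
\[
n-1\le\frac A{|2A-1|}\le n.
\]
If $C=0$ and $(\kappa,n)$ is adapted, then $u=|2A-1|$, and the three numbers
\begin{equation}\label{eq:sides}
3A-u,\qquad A-(n-1)u,\qquad nu-A
\end{equation}
are nonnegative. So $X_{\kappa,n}$ is still defined. The first number vanishes exactly when $A=\frac15$. The last two add up to $u$, and one of them vanishes exactly when $A/u$ is an integer $k$, that is, when $A=\frac k{2k\pm1}$. In that case two values of $n$ are adapted, and they give the same polygon. We can therefore define
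\[
F^\eps(A,B,C)=
\begin{cases}
N_{A,B,C}&\text{if }C\neq0,\\
X_{\kappa,n}\text{ with $(\kappa,n)$ adapted to $A$}&\text{if }C=0,\ A\ne\frac12,\\
X(\frac32,0,0,\frac12;z+\frac\eps2)&\text{if }C=0,\ A=\frac12.
\end{cases}
\]
Counting bottom sides, we see that $F^\eps(A,B,C)$ lies outside $\HH$ exactly when $(A,|C|)\in U$. It then lies in $\HH(1,1,0,0)$ if $A=\frac12$, and in $\HH(2,1,1)$ otherwise.

\begin{lem}\label{lem:cont}
$F^\eps$ is a continuous map $D^\eps\to\overline\HH$. Let $p_j\to(A,B,0)$ in $D^\eps$, with all $C_j\neq0$. If $A=\frac12$, a cylinder degenerates along $F^\eps(p_j)$. If $(A,0)$ is another point of $U$, a saddle connection degenerates and no cylinder does.
\end{lem}

\begin{proof}
Continuity is clear where $C\ne0$. Let $p_j=(A_j,B_j,C_j)$ be any sequence in $D^\eps$ tending to $(A,B,0)$. We may split it into finitely many subsequences.

If $A\ne\frac12$, we may assume that a single pair $(\kappa,n)$ is adapted to all $A_j$, and hence to $A$. By Lemma~\ref{lem:basis}, the surfaces $F^\eps(p_j)$ and $F^\eps(A,B,0)$ are all given by \eqref{eq:main} with this pair. Their sides converge, so Lemma~\ref{lem:polygons} gives convergence. If $(A,0)\in U$, one side shrinks to a point. The limit has genus $3$, so no cylinder degenerates.

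Let $A=\frac12$, so that $u\to0$. If all $C_j=0$, the numbers \eqref{eq:sides} tend to $\frac32,0,0$, and Lemma~\ref{lem:polygons} applies. If all $C_j\ne0$, take $\kappa=n=1$. The triangle of $Q$ with sides $w$, $u-w$, $u$ and its copy in $-\Pi$ form a cylinder of circumference $|u|$, which degenerates. Once the triangle is removed, the bottom sides of $\Pi$ are $3w-u$ and $u$ in some order, followed by $w$. They tend to $\frac32$, $0$ and $\frac12$, and Lemma~\ref{lem:polygons} applies again.
\end{proof}

\begin{lem}\label{lem:inj}
Let $p=(A,B,C)\in D^\eps$ and $p'\in D^{\eps'}$. Then $F^\eps(p)=F^{\eps'}(p')$ if and only if $p=p'$ and either $\eps=\eps'$, or $C=0$ and $A\in E$.
\end{lem}

\begin{proof}
Let $C=0$ and $A\in E$. If $A=\frac12$, then $2w=1$, and the first equality of \eqref{eq:moves} gives $F^+(p)=F^-(p)$. Otherwise $n=1$ is adapted, and
\[
F^+(p)=X(\zeta_1,A,\zeta_3,A;z+\tfrac12),\qquad F^-(p)=X(\zeta_3,A,\zeta_1,A;z-\tfrac12).
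\]
Here $\zeta_1+A$ is $1-2A$ if $A\le\frac13$, and $1+2A$ if $A=1$. In both cases it is $1$ modulo $2w$, so $F^+(p)=F^-(p)$ by \eqref{eq:moves}.

Conversely, suppose that $F^\eps(p)=F^{\eps'}(p')$, and use primes for the data of $p'$. Put $\alpha=z+\eps/2$. The parallelogram with sides $4w$ and $\alpha$ in $\Pi$ closes up to the \emph{upper cylinder}, and its copy in $-\Pi$ closes up to the \emph{lower cylinder}. The rest of the surface consists of saddle connections parallel to $w$ and, if $C\ne0$, the slit torus.

\smallskip
\emph{We first show that $w=w'$.} Suppose that $w'$ is not parallel to $w$. The saddle connections $e'$ and $f'$ both have period $w'$, and
\[
|w\wedge w'|=|AC'-A'C|\le\tfrac23<1-\tfrac{|C|}2=w\wedge\alpha.
\]
So they cannot cross either cylinder. Hence $C\neq0$ and they lie in the slit torus. They join two distinct zeros in opposite directions, so $w'$ is congruent to both $3w$ and $-3w$ modulo $\Lambda$. This is impossible, since $6w\notin\Lambda$.

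Thus $w'$ is parallel to $w$. The two cylinders of $F^{\eps'}(p')$ each have area $4-2|C'|\ge\frac{10}3$, while the slit torus has area $4|C|\le\frac43$. So they are the two cylinders of $F^\eps(p)$, in some order. Comparing circumferences gives $w=w'$, that is, $A=A'$ and $C=C'$.

\smallskip
\emph{It remains to recover $\eps$ and $B$.} The bottom of the lower cylinder consists of four saddle connections of length $|w|$. The lengths along the bottom of the upper cylinder are as follows.
\begin{itemize}
\item If $C\neq0$ or $A=\frac12$, they are $3|w|$ and $|w|$.
\item If $C=0$ and $A\in E\setminus\{\frac12\}$, they are $\zeta_1,A,\zeta_3,A$, with $\zeta_1+\zeta_3=2A$.
\item If $C=0$ and $A\notin E$, then $u<A$. The longest is $3A-u$. One of its neighbors has length $A$ and the other has length at most $u$, and $\eps$ determines which is on the left.
\end{itemize}
So either there are four equal lengths, or there is a unique longest one. In the latter case the two upper cylinders coincide, and the third item gives $\eps=\eps'$ when $C=0$ and $A\notin E$. We also have $\eps=\eps'$ when $C\ne0$. When $C=0$ and $A\in E$, the first part of the proof allows us to assume it.

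If there is a unique longest saddle connection, its left end is now at the same point $\xi$ in $\Pi$ and in $\Pi'$. A saddle connection crossing the upper cylinder from there has period in $\alpha-\xi+\ZZ w$, and also in $\alpha'-\xi+\ZZ w$. If there are four equal lengths, a saddle connection crossing either cylinder upwards has period in $\alpha+\ZZ w$ and in $\alpha'+\ZZ w$. Either way $\alpha'-\alpha=\frac{B'-B}A\,w$ lies in $\ZZ w$. Since $|B'-B|\le\frac23A^2<A$, we get $B=B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameters $(A,B,C)$ are a chart on $\SL(2,\RR)$, so $W$ is open and precompact. If $M_{A,B,C}=M_{A',B',C'}$ in $W$, then their period lattices $\ZZ w+\ZZ z$ and $\ZZ w'+\ZZ z'$ agree. The integer $w\wedge w'$ has modulus at most $\frac23$, so $w=w'$. Then $z'-z=\frac{B'-B}A\,w\in\ZZ w$, so $B=B'$. Hence $W$ is homeomorphic to an open box, and it is contractible.

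If $C=0$ and $A<1$, the push does not exist, because $c$ shrinks to a point at time $t=A$. So $\Push(W,v_0)$ is the union of the images of the interiors of $D^+$ and $D^-$. By Lemma~\ref{lem:cont} and compactness, $\overline\Push=F^+(D^+)\cup F^-(D^-)$.

Identify each $D^\eps$ with $R\times[-1,1]$ by $(A,B,C)\mapsto\bigl((A,|C|),3B/A^2\bigr)$. By Lemma~\ref{lem:inj}, the maps $F^\pm$ induce a continuous bijection $\widetilde R\times[-1,1]\to\overline\Push$. Its source is compact and its target is Hausdorff, so it is a homeomorphism. We saw after defining $F^\eps$ that the preimage of $\Push^{\mathrm{bound}}$ is $\widetilde U\times[-1,1]$. This set has infinitely many components, because $\widetilde U$ is countably infinite. Finally, a convergent sequence in $\Push(W,v_0)$ has convergent parameters, so Lemma~\ref{lem:cont} gives the claims about degeneration.
\end{proof}

\section{Conclusion}

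The catastrophes come from the choice of a basis of one lattice. The basis $(4w-nu,u)$ of $\Lambda$ gives a convergent polygon when $n-1\le A/|2A-1|\le n$, and infinitely many bases are needed as $A\to\frac12$. Increasing $n$ by one is a Dehn twist in the cylinder of circumference $|2w-1|$, which is the cylinder that degenerates at the accumulation point.

The argument uses the fact that the thin part of the surface is a torus. It does not address the results of \cite[Chapter~4]{Cl} on general Veech surfaces, where the thin part may have higher genus. Like the original theorem, it describes the push of $W$ only, and not the way in which the push of the whole locus may meet itself.

\end{document}
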